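\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathbf g}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Global Strichartz estimates by duality]
{Global Strichartz Estimates for Nontrapping Perturbations
by Huygens' Principle and Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the global Strichartz estimates of
Smith and Sogge \cite[Theorem 1.1]{SS}. We fix an odd dimension $n\ge3$,
and study the problem
\begin{equation}\label{1.1}
\begin{cases}
(\partial_t^2-\Delta_\g)u=F\quad\text{on }\R\times\Omega\,,\\
u(0,\cdot\,)=f\,,\quad \partial_tu(0,\cdot\,)=g\,,\\
u=0\quad\text{on }\R\times\partial\Omega\,.
\end{cases}
\end{equation}
Here $\Omega$ is either $\R^n$ or the exterior of a smooth compact
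obstacle, and $\g(x)$ is a smooth Riemannian metric which is Euclidean
near infinity. We choose $R$ so that the obstacle and the support of
$\g_{ij}-\delta_{ij}$ lie in the open ball $|x|<R$. As in \cite{SS}, the
boundary is strictly geodesically concave, and the reflected geodesic flow
is nontrapping. These conditions enter only through the estimates
\eqref{1.2} and \eqref{1.4} below.

Write $u[t]=(u(t,\cdot\,),\partial_tu(t,\cdot\,))$. Following \cite{SS},
we call the indices $\gamma$ and $1\le r,s\le2\le p,q\le\infty$
admissible when they have the next two properties.

\medskip\noindent
{\bf Local Strichartz estimates.}
{\it If $f,g,F$ vanish for $|x|>R$, then}
\begin{multline}\label{1.2}
\|u\|_{L^p_tL^q_x([0,1]\times\Omega)}
+\sup_{0\le t\le1}\|u[t]\|_{H^\gamma_D\times H^{\gamma-1}_D}\\
\le C\,\bigl(\,\|u[0]\|_{H^\gamma_D\times H^{\gamma-1}_D}
+\|F\|_{L^r_tL^s_x([0,1]\times\Omega)}\,\bigr)\,.
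\end{multline}

\noindent
{\bf Global Minkowski Strichartz estimates.}
{\it If $(\partial_t^2-\Delta)u=F$ on $\R^{1+n}$, then}
\begin{equation}\label{1.3}
\|u\|_{L^p_tL^q_x(\R^{1+n})}\le
C\,\bigl(\,\|u[0]\|_{\dot H^\gamma\times\dot H^{\gamma-1}}
+\|F\|_{L^r_tL^s_x(\R^{1+n})}\,\bigr)\,.
\end{equation}

\begin{theorem}[Smith--Sogge]\label{theorem1.1}
Let $p,q,r,s,\gamma$ be admissible. Then the solution of \eqref{1.1}
satisfies
$$
\|u\|_{L^p_tL^q_x(\R\times\Omega)}\le
C\,\bigl(\,\|f\|_{\dot H^\gamma_D(\Omega)}
+\|g\|_{\dot H^{\gamma-1}_D(\Omega)}
+\|F\|_{L^r_tL^s_x(\R\times\Omega)}\,\bigr)\,.
$$
\end{theorem}

The statement in \cite{SS} also requires $p>r$ and $\gamma\le(n-1)/2$.
We use neither condition. Our one input from scattering theory is the one
used there, a classical consequence of nontrapping in odd dimensions;
see Taylor \cite{T}, Lax--Phillips \cite{LP}, and Vainberg \cite{V}.

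\medskip\noindent
{\bf Exponential energy decay.}
{\it Let $\beta\in C_c^\infty(\{|x|<R\})$ equal $1$ near the obstacle.
There is an $\alpha>0$ such that, if $F=0$ and $f,g$ vanish for $|x|>R$,
then}
\begin{equation}\label{1.4}
\|\beta u[t]\|_{H^\gamma_D\times H^{\gamma-1}_D}\le
C\,e^{-\alpha|t|}\,\|u[0]\|_{H^\gamma_D\times H^{\gamma-1}_D}\,.
\end{equation}

\medskip
We thus use \eqref{1.2} and \eqref{1.4} on a single ball containing the
perturbation in its interior. This is no more than is used in \cite{SS},
where they are applied on balls of at least twice the radius of the
perturbation.

The original proof combines an exponentially weighted Strichartz estimate
for localized data with a space-time $L^2$ bound for the local energy of
free waves. The latter is obtained by a Fourier transform computation in
$(t,x)$, and is extended to forcing terms by a separate argument.
Burq \cite{B} and Metcalfe \cite{M} found proofs that also cover even
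dimensions, which we do not treat. Burq assumes $p>2$, and uses resolvent
bounds and two applications of the Christ--Kiselev lemma \cite{CK}.
Metcalfe assumes $r<2$, and uses weighted estimates, the free local energy
bound, and the Christ--Kiselev lemma. A streamlined argument for $p>2>r$
is due to Hidano, Metcalfe, Smith, Sogge and Zhou \cite{HMSSZ}; it retains
the last two of these tools.

The proof below needs no weights, resolvents, commutators or
Christ--Kiselev lemma, and no local energy estimate for free waves. It
consists of one inequality, Lemma \ref{lemma2.2}, used twice. That
inequality bounds the Strichartz norm and the final energy of a wave by the
$\ell^2$ norm of its local energies at integer times. We apply it first to
an adjoint wave with localized sources, whose local energies are
controlled directly by \eqref{1.4}. By duality, the conclusion is exactly
the $\ell^2$ bound for the local energies of $u$, with $f$, $g$ and $F$
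handled together. We then apply it to $u$. The observation that lets the
initial data be included is that the $\dot H^\sigma$ norm, for
$0\le\sigma\le1$, is square summable over functions with boundedly
overlapping supports, just as the $L^p_tL^q_x$ norm is.

Several ingredients come from earlier work. That square integrability of
the local energy yields global Strichartz estimates is the principle of
\cite{B}. Duality between local energy and Strichartz norms is used in
\cite{M}, \cite{HMSSZ}, and by Metcalfe and Tataru \cite{MT}. The bounded
overlap supplied by Huygens' principle is exploited in \cite{SS} and by
Keel, Smith and Sogge \cite{KSS}; see also \cite[\S3]{So}. Splitting off
free waves at a sequence of times goes back to Morawetz \cite{Mo}, and the
limit taken in Lemma \ref{lemma2.1} is the equipartition of energy of
Brodsky \cite{Br}.

We close by recalling the Sobolev spaces. Let $\chi\in C_c^\infty(\R^n)$
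equal $1$ on $|x|\le R$, and let $\tilde\Omega$ be a compact manifold with
boundary containing $\Omega\cap\operatorname{supp}\chi$. Then
$$
\|f\|_{\dot H^\sigma_D(\Omega)}=\|\chi f\|_{H^\sigma_D(\tilde\Omega)}
+\|(1-\chi)f\|_{\dot H^\sigma(\R^n)}\,,\qquad|\sigma|<n/2\,,
$$
where $H^\sigma_D(\tilde\Omega)$ is defined by the Dirichlet Laplacian.
Omitting the dots defines $H^\sigma_D(\Omega)$ for all $\sigma$. We use
the following standard facts; see \cite[\S1]{HMSSZ}. The
$\dot H^\sigma_D(\Omega)$ norm is equivalent to the $H^\sigma_D(\Omega)$
norm on functions supported in a fixed ball, and to the
$\dot H^\sigma(\R^n)$ norm on functions vanishing in a fixed neighborhood
of the obstacle. In either scale, the spaces of index $\sigma$ and
$-\sigma$ are dual, and cutoffs that are constant near the obstacle act
boundedly. Finally, the functions $f\in C_c^\infty(\overline\Omega)$ with
$\Delta_\g^jf|_{\partial\Omega}=0$ for all $j\ge0$ are dense. We may
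therefore take all Cauchy data in this class, and
$F\in C_c^\infty(\R\times\Omega)$, so that all solutions are smooth.

\section{Proof of the global estimate}

After a dilation, which only lengthens the time interval in \eqref{1.2},
we may assume that the obstacle and the support of $\g_{ij}-\delta_{ij}$
lie in $|x|<R-5$. Fix a real function $\beta\in C_c^\infty(\{|x|<R-2\})$
equal to $1$ on $|x|\le R-3$. Let $U(t)$ be the map $u[0]\mapsto u[t]$ for
\eqref{1.1} with $F=0$. A {\it free wave} is a solution of
$(\partial_t^2-\Delta)w=0$ on $\R^{1+n}$. On either $\Omega$ or $\R^n$ we
write
$$
\|(f,g)\|_\sigma^2=\|f\|_{\dot H^\sigma}^2+\|g\|_{\dot H^{\sigma-1}}^2\,.
$$
On $\R^n$ this norm is conserved by free waves. The norms
$\|\cdot\|_\gamma$ and $\|\cdot\|_{1-\gamma}$ are dual under the pairing
$\omega\bigl((f,g),(f',g')\bigr)=\int_\Omega(gf'-fg')\,dV_\g$. If $u$
solves \eqref{1.1} and $\psi[t]=U(t)\psi[0]$, then Green's formula reads
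\begin{equation}\label{2.1}
\omega(u[T],\psi[T])=\omega(u[0],\psi[0])
+\int_0^T\!\!\int_\Omega F\psi\,dV_\g\,dt\,.
\end{equation}

Admissibility forces $0\le\gamma\le1$, and the homogeneous cases of
\eqref{1.2}--\eqref{1.4} carry over to the adjoint indices
$(r',s',1-\gamma)$:
\begin{align}
\|\psi\|_{L^{r'}_tL^{s'}_x([0,1]\times\Omega)}+\|\psi[1]\|_{1-\gamma}
&\le C\,\|\psi[0]\|_{1-\gamma}\,,\label{2.2}\\
\|w\|_{L^{r'}_tL^{s'}_x(\R_+\times\R^n)}
&\le C\,\|w[0]\|_{1-\gamma}\,,\label{2.3}\\
\|\beta U(t)\beta h\|_{1-\gamma}
&\le C\,e^{-\alpha|t|}\,\|h\|_{1-\gamma}\,.\label{2.4}
\end{align}
Here $\psi[t]=U(t)\psi[0]$ with $\psi[0]$ supported in $|x|\le R-2$, while
$w$ is any free wave and $h$ is any pair of Cauchy data. These are routine
consequences of duality and scaling, which we verify in Section 3. In what
follows $m$ is a positive integer, and no constant depends on it.

\begin{lemma}\label{lemma2.1}
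For $1\le j\le m$, let $w_j$ be a free wave with $w_j[j]$ supported in
$|x|\le R$, and set $W=\sum_j\mathbf 1_{t\ge j}\,w_j$. If
$2\le a,b\le\infty$ and $0\le\sigma\le1$, then
\begin{align}
\|W\|^2_{L^a_tL^b_x(\R^{1+n})}&\le
C\sum_j\|w_j\|^2_{L^a_tL^b_x([j,\infty)\times\R^n)}\,,\label{2.5}\\
\Bigl\|\sum_jw_j[m]\Bigr\|_\sigma^2&\le
C\sum_j\|w_j[j]\|_\sigma^2\,.\label{2.6}
\end{align}
\end{lemma}

\noindent{\it Proof.}
By Huygens' principle, the $j$-th term of $W$ is supported where
$\bigl|\,t-|x|-j\,\bigr|\le R$. At most $M=2R+1$ terms are therefore
nonzero at any point, and
$$
|W|^2\le M\sum_j\mathbf 1_{t\ge j}\,|w_j|^2\,.
$$
The triangle inequality in $L^{a/2}_tL^{b/2}_x$ gives \eqref{2.5}.

Now let $t\ge m$. The same pointwise inequality holds for $\nabla_xW$,
and, with constant $2M$, for the differences $W(t,x)-W(t,y)$. The
$\dot H^\sigma$ norm of a function $\phi$ is the $L^2$ norm of $\phi$ if
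$\sigma=0$, of $\nabla\phi$ if $\sigma=1$, and of
$c_{n,\sigma}\,|x-y|^{-\sigma-n/2}(\phi(x)-\phi(y))$ on $\R^{2n}$ if
$0<\sigma<1$. Hence
$$
\|W(t,\cdot\,)\|^2_{\dot H^\sigma}\le
2M\sum_j\|w_j(t,\cdot\,)\|^2_{\dot H^\sigma}\le
2M\sum_j\|w_j[j]\|^2_\sigma\,.
$$
If $(\phi_0,\phi_1)=\sum_jw_j[m]$ and $\tau=t-m$, the left side equals
$$
\int\Bigl|\,\cos(\tau|\xi|)\,|\xi|^\sigma\widehat\phi_0(\xi)
+\sin(\tau|\xi|)\,|\xi|^{\sigma-1}\widehat\phi_1(\xi)\,\Bigr|^2\,d\xi\,.
$$
By the Riemann--Lebesgue lemma in the variable $|\xi|$, this tends to
$\frac12\|(\phi_0,\phi_1)\|_\sigma^2$ as $\tau\to\infty$, and \eqref{2.6}
follows.\qed

\bigskip

By a {\it solution with jumps} $k_1,\dots,k_m$ we mean a solution of
\eqref{1.1} on each interval $[j-1,j)$, $1\le j\le m$, which is restarted
at time $j$ with the data $u[j]=u[j-]+k_j$. Here $u[j-]$ denotes the limit
from the left.

\begin{lemma}\label{lemma2.2}
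Let $u$ be a solution with jumps $k_j$ supported in $|x|\le R$, and set
$$
A_\sigma(u)^2=\|u[0]\|_\sigma^2+\sum_{j=1}^m\|k_j\|_\sigma^2
+\sum_{j=0}^m\|\beta u[j]\|_\sigma^2\,.
$$
Then
\begin{equation}\label{2.7}
\|u\|_{L^p_tL^q_x([0,m]\times\Omega)}\le
C\,\bigl(\,A_\gamma(u)+\|F\|_{L^r_tL^s_x}\,\bigr)\,.
\end{equation}
If $F=0$, then also
\begin{equation}\label{2.8}
\|u\|_{L^{r'}_tL^{s'}_x([0,m]\times\Omega)}+\|u[m]\|_{1-\gamma}\le
C\,A_{1-\gamma}(u)\,.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
On each interval $[j,j+1)$, let $v$ solve \eqref{1.1} with data
$v[j]=\beta u[j]$ and forcing term $\beta F$. Put $v[m]=\beta u[m]$, and
$w=u-v$. Waves travel at unit speed in $|x|\ge R-5$, so $v$ is supported in
$|x|\le R-1$, and $w$ in $|x|\ge R-4$.

Let $K=A_\gamma(u)+\|F\|_{L^r_tL^s_x}$. By \eqref{1.2}, and since $r\le2$,
\begin{multline}\label{2.9}
\sum_{j=1}^m\Bigl(\,\|v\|^2_{L^p_tL^q_x([j-1,j]\times\Omega)}
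+\|v[j-]\|_\gamma^2\,\Bigr)\\
\le C\sum_{j=0}^{m-1}\Bigl(\,\|\beta u[j]\|_\gamma^2
+\|F\|^2_{L^r_tL^s_x([j,j+1]\times\Omega)}\,\Bigr)\le CK^2\,.
\end{multline}
As $p\ge2$, this gives $\|v\|_{L^p_tL^q_x([0,m]\times\Omega)}\le CK$.

The function $w$ never meets the perturbation. It is therefore a solution
of the Minkowski wave equation, with forcing term $(1-\beta)F$ and jumps
$$
d_j=w[j]-w[j-]=k_j-\beta u[j]+v[j-]\,.
$$
The two expressions for $d_j$ show that it is supported in
$R-4\le|x|\le R$, and \eqref{2.9} shows that
$\sum_j\|d_j\|_\gamma^2\le CK^2$. We have
$$
w=w_0+\sum_{j=1}^m\mathbf 1_{t\ge j}\,w_j\,,
$$
where $w_0$ is the Minkowski solution with data $(1-\beta)u[0]$ and
forcing term $(1-\beta)F$, and $w_j$ is the free wave with $w_j[j]=d_j$.
Applying \eqref{2.5}, and then \eqref{1.3} to each of $w_0,\dots,w_m$, we
get $\|w\|_{L^p_tL^q_x([0,m]\times\Omega)}\le CK$. This proves
\eqref{2.7}.

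If $F=0$, the same argument applies to the indices $(r',s',1-\gamma)$,
with \eqref{2.2} and \eqref{2.3} in place of \eqref{1.2} and \eqref{1.3}.
It bounds the first term of \eqref{2.8}, and gives
$\sum_j\|d_j\|^2_{1-\gamma}\le CA_{1-\gamma}(u)^2$. For the second term,
write
$$
u[m]=\beta u[m]+w_0[m]+\sum_{j=1}^mw_j[m]\,,
$$
and use conservation of $\|w_0[t]\|_{1-\gamma}$ together with
\eqref{2.6}.\qed

\bigskip

\noindent{\it Proof of Theorem \ref{theorem1.1}.}
Let $u$ solve \eqref{1.1}, and set
$N=\|u[0]\|_\gamma+\|F\|_{L^r_tL^s_x}$. It suffices to show that
\begin{equation}\label{2.10}
\sum_{j=0}^m\|\beta u[j]\|_\gamma^2\le CN^2\,.
\end{equation}
Indeed, \eqref{2.7} with no jumps then yields the theorem for $t\ge0$ on
letting $m\to\infty$, and time reversal yields it for $t\le0$.

Take Cauchy data $h_0,\dots,h_m$ with $\sum_j\|h_j\|^2_{1-\gamma}\le1$,
and define $\psi$ by
$$
\psi[t]=\sum_{t\le j\le m}U(t-j)\,\beta h_j\,,\qquad 0\le t\le m\,.
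$$
By \eqref{2.4} and Young's inequality for sequences,
$$
\sum_{i=0}^m\|\beta\psi[i]\|^2_{1-\gamma}\le
C\sum_{i=0}^m\Bigl(\,\sum_{j=i}^me^{-\alpha(j-i)}\,
\|h_j\|_{1-\gamma}\Bigr)^2\le C\,.
$$
The function $\psi(m-t,x)$ is a solution with jumps, with no forcing term.
Up to the sign of their second components, its initial data and jumps are
$\beta h_m,\dots,\beta h_0$. Thus \eqref{2.8} gives
$$
\|\psi\|_{L^{r'}_tL^{s'}_x([0,m]\times\Omega)}
+\|\psi[0]\|_{1-\gamma}\le C\,.
$$
Apply \eqref{2.1}, with $T=j$, to the $j$-th term of $\psi$, and sum over
$j$. The result is
$$
\Bigl|\,\sum_{j=0}^m\omega(\beta u[j],h_j)\,\Bigr|
=\Bigl|\,\omega(u[0],\psi[0])
+\int_0^m\!\!\int_\Omega F\psi\,dV_\g\,dt\,\Bigr|\le CN\,.
$$
Taking the supremum over $h_0,\dots,h_m$ proves \eqref{2.10}.\qed

\section{Admissibility implies the adjoint estimates}

It remains to check the facts quoted before Lemma \ref{lemma2.1}. Earlier
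proofs also rely on adjoint estimates. For instance, the dual form of
\eqref{2.3} is used in \cite[Corollary 2.3]{SS}, and is part of the
definition of admissibility in \cite{M}. We derive them here so that no
hypothesis is added to the theorem. From Section 2 we use only the
notation and Green's formula.

\begin{lemma}\label{lemma3.1}
If \eqref{1.2}, \eqref{1.3} and \eqref{1.4} hold, then $0\le\gamma\le1$,
and \eqref{2.2}, \eqref{2.3} and \eqref{2.4} hold.
\end{lemma}

\noindent{\it Proof.}
Until the range of $\gamma$ is known, we read $\|\cdot\|_\sigma$ as the
norm of $H^\sigma_D\times H^{\sigma-1}_D$. Let $\psi[t]=U(t)\psi[0]$, with
$\psi[1]$ supported in $|x|\le R-2$. If $f,g,F$ are supported in
$|x|\le R$, then \eqref{2.1} and \eqref{1.2} give
$$
\Bigl|\,\omega(u[0],\psi[0])
+\int_0^1\!\!\int_\Omega F\psi\,dV_\g\,dt\,\Bigr|
\le C\,\bigl(\,\|u[0]\|_\gamma+\|F\|_{L^r_tL^s_x}\bigr)\,
\|\psi[1]\|_{1-\gamma}\,.
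$$
Since $\psi$ is supported in $|x|\le R-1$ for $0\le t\le1$, such $f,g,F$
suffice to compute its norms by duality. Taking the supremum and reversing
time, we obtain \eqref{2.2}.

Let $B$ be the unit ball about a point $x_0$ with $|x_0|=R-3$. A free wave
$w$ with data supported in $B$ solves \eqref{1.1} for $0\le t\le1$, so it
obeys both \eqref{1.2} and \eqref{2.2}. Take $w[0]=(f,0)$. Since
$\int_0^1\cos^2(t|\xi|)\,dt\ge\frac14$ and $p,q,r',s'\ge2$, Plancherel's
theorem and H\"older's inequality give
$$
\|f\|_{L^2}\le2\,\|w\|_{L^2([0,1]\times\R^n)}\le
C\min\bigl(\,\|f\|_{H^\gamma},\|f\|_{H^{1-\gamma}}\bigr)\,,
\qquad f\in C_c^\infty(B)\,.
$$
Testing on $f=e^{i\lambda x_1}\phi(x)$ with $\lambda\to\infty$ shows that
$0\le\gamma\le1$. All Sobolev indices now lie in $[-1,1]$, and we may
return to the homogeneous norms.

The estimate \eqref{2.4} follows from \eqref{1.4} by duality, since
\eqref{2.1} gives
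$$
\omega\bigl(h',\beta U(t)\beta h\bigr)
=\omega\bigl(\beta U(-t)\beta h',h\bigr)\,.
$$

Finally, \eqref{1.3} can hold for all dilates of a solution only if
$\frac1p+\frac nq=\frac n2-\gamma=\frac1r+\frac ns-2$. Hence
$$
\kappa:=\tfrac1{r'}+\tfrac n{s'}=\tfrac n2-(1-\gamma)\,.
$$
Let $w$ be a free wave with data in $C_c^\infty(\R^n)$. For large
$\lambda$, the free wave $w(\lambda t,\lambda(x-x_0))$ has data supported
in $B$, and \eqref{2.2} applied to it gives
$$
\lambda^{-\kappa}\,\|w\|_{L^{r'}_tL^{s'}_x([0,\lambda]\times\R^n)}
\le C\,\lambda^{-\kappa}\,\|w[0]\|_{1-\gamma}\,.
$$
Letting $\lambda\to\infty$ yields \eqref{2.3}.\qed

\end{document}
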